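# Gaussian phase-space methods for fermions: the exact price of classical probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grassmann and other phase-space representations turn fermionic dynamics into a $c$-number stochastic process, whose trajectories usually acquire exponentially growing weights. We determine how much of this growth is unavoidable. For any Lindblad equation with a quartic Hamiltonian and linear or quadratic jump operators, the least instantaneous growth rate over all representations by Gaussian trajectories is given by a semidefinite program of polynomial size. An explicit process attains it. This yields a necessary and sufficient condition for the evolution to preserve positive probability distributions over Gaussian states. For the Hubbard model on $N$ sites with interaction $U$ and dephasing rate $\gamma<|U|$, the least weight after a quench from a dimer state is $\exp[N(|U|-\gamma)t/2+O(Nt^2)]$, with hopping, loss and gain included.

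## I. INTRODUCTION

Phase-space methods replace a quantum master equation by an ensemble of classical trajectories. For fermions the natural phase-space variables anticommute [1], and it takes additional work to extract numbers that can be sampled [2,3]. Polyakov [4] gave this procedure a probabilistic foundation. He showed that, for a closed number-conserving system, the Grassmann $B$ representation is equivalent to a $c$-number distribution obeying a Fokker-Planck equation. He also asked whether the exponential spread of trajectories, familiar from all such methods, is fundamental or can be removed by a better construction.

Several lines of work bear on this question. Stochastic wave-function schemes have been given error bounds and have been optimized within particular families of diffusions [5–8]. Optimal decompositions into Gaussian objects are known for products of four-mode states [9,10], and Dias, Bosse and Seddon obtained them for two-mode gates and certain noisy versions of these gates [11]. Exponential lower bounds on the Gaussian rank of pure states are also available [12]. For open systems, there are sufficient conditions under which trajectories remain Gaussian [13,14]. Closest to our problem, González-García, Gorshkov, Cirac and Trivedi [15] proved that dephasing stronger than a density-density interaction keeps the state a mixture of Gaussian states.

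To our knowledge, these works do not determine the optimal cost for a general interacting generator, or the exact condition under which that cost vanishes. Our goal is to find both. The main difficulty is the lower bound. It has to hold for every representation, including those whose trajectories jump far across phase space.

In section II we define the representations and their cost. In section III we prepare a semidefinite program and two inequalities. In section IV we construct the process, prove that it is optimal, Eq. (16), and derive the positivity criterion, Eq. (20). The criterion gives the exact dephasing threshold, which can lie well below the bound of Ref. [15]. In section V we show that on a lattice the cost is either absent or exponential in the volume, and we obtain the exponent for the Hubbard model, Eq. (27). We conclude in section VI.

## II. GAUSSIAN DYAD REPRESENTATION

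### A. Definition of representation

Consider $M$ modes with Majorana operators $c_a$, $\{c_a,c_b\}=2\delta_{ab}$. The degree of an operator refers to its expansion in Majorana monomials, and $[A]_4$ is the part of $A$ of degree four. A Gaussian vector is a multiple of a pure Gaussian state. We use the following standard facts [16,17].

(i) A pure Gaussian state $\phi$ is the vacuum of some quasiparticle modes. We write $F_n(\phi)$ for the $n$-quasiparticle space, identified with $n$-forms, and $(\psi)_n$ for the component of $\psi$ in it. Linear combinations of the $c_a$ map Gaussian vectors to Gaussian vectors. In particular, all vectors of $F_1(\phi)$ are Gaussian.

(ii) For $b\in F_2(\phi)$, the vector $e^b=\phi+b+b\wedge b/2+\dots$ is Gaussian. Multiples of such vectors are dense among Gaussian vectors with the parity of $\phi$. In a suitable mode basis $b=\sum_j\lambda_jd_j$, where $\lambda_j\ge0$ and the unit vectors $d_j$ occupy disjoint pairs of modes. Hence

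$$\|e^b\|^2=\prod_j(1+\lambda_j^2).\tag{1}$$

(iii) Reduced states of Gaussian states are Gaussian, and mixed Gaussian states are mixtures of pure ones. Two Gaussian states with real antisymmetric covariance matrices $\Gamma,\Gamma'$, whose norms are at most one, satisfy $(\operatorname{tr}\sigma\sigma')^2=\det[(1-\Gamma\Gamma')/2]$.

A *dyad* is an operator $X=|\phi\rangle\langle\chi|$, where $\phi$ and $\chi$ are normalized Gaussian states of equal parity. A *representation* of $\rho$ is a random dyad with a random complex weight such that $\rho=\mathrm E[wX]$. The least possible value of $\mathrm E|w|$ is

$$\Lambda(\rho)=\min\Big\{\sum_j|w_j|:\ \rho=\sum_jw_jX_j\Big\}.\tag{2}$$

This norm on even operators is the Gaussian version of the dyadic negativity of Seddon *et al.* [18]. Taking the trace shows that a density operator has $\Lambda\ge1$, with equality exactly when it is a mixture of Gaussian states.

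An average of $n$ independent samples has mean-square Hilbert-Schmidt error $(\mathrm E|w|^2-\operatorname{tr}\rho^2)/n$, which is at least $(\Lambda^2-1)/n$. Thus $\Lambda$ measures the unavoidable spread of trajectories. To bound it from below we use *witnesses*. These are operators $W$ with $|\operatorname{tr}WX|\le1$ for all dyads, so that $\Lambda(\rho)\ge|\operatorname{tr}W\rho|$.

This setting contains the representation of Ref. [4]. Its stochastic equations are linear and start from the Grassmann generators $e_q$, so their solutions have the form $g_p=\sum_qT_{pq}e_q$ with a $c$-number matrix $T$. Each trajectory then contributes $\hat T\rho(0)\hat T'^\dagger$, where the hat denotes second quantization. For an initial Slater determinant this is a weighted dyad.

The Gaussian operator bases of Ref. [19] are covered as well. By the Cartan decomposition, a Gaussian operator has a singular value decomposition into dyads. Therefore $\Lambda(\rho)$ bounds from below the mean trace norm of the weighted trajectories.

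### B. Equation of motion

We study $\dot\rho=\mathcal L\rho$ with

$$\begin{aligned}\mathcal L\rho&=K\rho+\rho K^\dagger+\sum_jL_j\rho L_j^\dagger+\sum_m\ell_m\rho\ell_m^\dagger,\\ K&=-iH-\tfrac12\sum_jL_j^\dagger L_j-\tfrac12\sum_m\ell_m^\dagger\ell_m .\end{aligned}\tag{3}$$

Here $H$ is even and of degree at most four, the $L_j$ have degree two, and the $\ell_m$ have degree one. A constant term in $L_j$ can be absorbed into $H$. Particle number need not be conserved.

Let us sort $\mathcal LX$ by quasiparticle number, relative to $\phi$ on the left and to $\chi$ on the right:

$$\mathcal LX=zX+|\beta+k\rangle\langle\chi|+|\phi\rangle\langle\beta'+k'|+G+R.\tag{4}$$

In this expression $\beta\in F_2(\phi)$, $\beta'\in F_2(\chi)$, and

$$k=(K\phi)_4,\quad k'=(K\chi)_4,\quad G=\sum_j|(L_j\phi)_2\rangle\langle(L_j\chi)_2|,\quad R=\sum_m|\ell_m\phi\rangle\langle\ell_m\chi| .$$

The scalar $z=\langle\phi|\mathcal LX|\chi\rangle$ satisfies

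$$\begin{aligned}-2\operatorname{Re}z={}&\sum_j\Big(|\langle L_j\rangle_\phi-\langle L_j\rangle_\chi|^2+\|(L_j\phi)_2\|^2+\|(L_j\chi)_2\|^2\Big)\\&+\sum_m\big(\|\ell_m\phi\|^2+\|\ell_m\chi\|^2\big).\end{aligned}\tag{5}$$

The terms with $\beta,\beta'$ can be produced by a drift, and $R$ by jumps to Gaussian states. It remains to find the cheapest way of producing $k$, $k'$ and $G$.

## III. CALCULUS OF PAIR AMPLITUDES

### A. Cost of diffusion

Let $\xi\in F_2(\phi)$ and $\eta\in F_2(\chi)$ be random vectors. Define

$$\begin{gathered}\nu(k,k',G)=\min\ \tfrac12\mathrm E\big(\|\xi\|^2+\|\eta\|^2\big)\\ \text{subject to}\quad\tfrac12\mathrm E\,\xi\wedge\xi=k,\quad\tfrac12\mathrm E\,\eta\wedge\eta=k',\quad\mathrm E|\xi\rangle\langle\eta|=G.\end{gathered}\tag{6}$$

The objective and the constraints are linear in the real second-moment matrix of $(\xi,\eta)$. This is an arbitrary positive semidefinite matrix of size $O(M^2)$, so Eq. (6) is a semidefinite program. Adding and scaling moment matrices shows that $\nu$ is subadditive and positively homogeneous.

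The program is always feasible. A basis form $k=d_1\wedge d_2$ is produced at unit cost by $\xi=d_1+d_2$, $\eta=0$, and likewise for $k'$. A rank-one term $G=|d\rangle\langle d'|$ with unit vectors $d,d'$ is produced at unit cost by choosing $(d,d')$ or $(id,id')$ with equal probability. Thus $\nu$ is at most $\|G\|_1$ plus the sum of the moduli of the coefficients of $k$ and $k'$.

We realize an optimal moment matrix as follows. Choose an eigenvector with probability proportional to its eigenvalue, give it the length $\sqrt{2\nu}$, and attach a random sign. The noise is then bounded, takes finitely many values, and has vanishing odd moments.

By the Hahn-Banach theorem, some real linear functional is dominated by $\nu$ and agrees with it at the given triple. Hence there are $h\in F_4(\phi)$, $h'\in F_4(\chi)$ and a map $Y:F_2(\phi)\to F_2(\chi)$ such that

$$\nu=\operatorname{Re}\big(\langle h|k\rangle+\langle k'|h'\rangle+\operatorname{tr}YG\big).\tag{7}$$

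For $b\in F_2(\phi)$ and $b'\in F_2(\chi)$, put

$$p=\tfrac12\langle h|b\wedge b\rangle,\quad q=\tfrac12\langle b'\wedge b'|h'\rangle,\quad y=\langle b'|Y|b\rangle,\quad B=\|b\|^2,\quad B'=\|b'\|^2 .$$

Domination, applied to the deterministic noise $(ub,\bar vb')$, gives

$$2\operatorname{Re}(pu^2+qv^2+yuv)\le B|u|^2+B'|v|^2\qquad(u,v\in\mathbb C).\tag{8}$$

Equation (8) involves only second moments. The next two subsections show that it controls arbitrarily distant Gaussian states.

### B. Size of the quartic amplitude

Setting $v=0$ in Eq. (8) gives $|p(b)|\le\|b\|^2/2$ for every $b$. We claim that this implies

$$1+B+|p|^2\le\|e^b\|^2 .\tag{9}$$

By Eq. (1), it suffices to prove $|p|^2\le S$, where $S=\sum_{i<j}\lambda_i^2\lambda_j^2$. Let $\lambda_1$ be the largest coefficient of $b$. If $\lambda_1^2\le B/2$, then

$$S\ge\tfrac12(B^2-\lambda_1^2B)\ge\tfrac14B^2\ge|p|^2 .$$

Otherwise write $b=\lambda_1d_1+\tilde b$, with $m=\|\tilde b\|<\lambda_1$. Since $d_1\wedge d_1=0$, we have $p(ud_1+\tilde b)=u\alpha+p(\tilde b)$ for some number $\alpha$. If $m=0$, then $p=0$. If $m>0$, take $|u|=m$ and align the phases of the two terms. The assumed bound becomes $m|\alpha|+|p(\tilde b)|\le m^2$. Therefore

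$$|p(b)|\le\frac{\lambda_1}{m}\big(m|\alpha|+|p(\tilde b)|\big)\le\lambda_1m\le\sqrt S .$$

This proves Eq. (9). The same argument applies to $q$ and $b'$.

### C. Joint bound for ket and bra

Put $D=1+B+|p|^2$ and $D'=1+B'+|q|^2$. We now show that Eq. (8) implies

$$|(1+p)(1+q)+y|\le\sqrt{DD'}.\tag{10}$$

Choose $|u|^2=\sqrt{D'/D}$ and $|v|=1/|u|$. Fix the phase of $uv$ so that $uv[(1+p)(1+q)+y]$ is real and nonnegative. We are still free to replace $(u,v)$ by $(e^{i\theta}u,e^{-i\theta}v)$. At $\theta=\pi$ this reverses the sign of $\operatorname{Im}u-\operatorname{Im}v$. By continuity we can therefore arrange $\operatorname{Im}u=\operatorname{Im}v=\tau$.

Let $a=\bar u+pu$, $a'=\bar v+qv$ and $\iota=\operatorname{Im}(a+a')$. Then $u(1+p)=a+2i\tau$ and $v(1+q)=a'+2i\tau$, so that

$$\begin{aligned}|a|^2+|a'|^2-2\operatorname{Re}[uv(1+p)(1+q)]&=|a-\bar a'|^2+4\tau\iota+8\tau^2\\&\ge(\iota+2\tau)^2+4\tau^2\ge0 .\end{aligned}$$

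Expanding $|a|^2$ and $|a'|^2$, we obtain

$$2\operatorname{Re}[uv(1+p)(1+q)]\le(1+|p|^2)|u|^2+(1+|q|^2)|v|^2+2\operatorname{Re}(pu^2+qv^2).$$

Adding Eq. (8) gives $2|(1+p)(1+q)+y|\le D|u|^2+D'|v|^2=2\sqrt{DD'}$, as claimed.

## IV. OPTIMAL STOCHASTIC REPRESENTATION

### A. Definition

To each dyad we assign a rate, and we denote the supremum of these rates by $\mu$:

$$r(X)=\operatorname{Re}z+\|R\|_1+\nu(k,k',G),\qquad\mu=\sup_Xr(X).\tag{11}$$

For $\phi=\chi$, Eq. (5) reduces the rate to

$$r(|\phi\rangle\langle\phi|)=\min\tfrac12\mathrm E\|\xi-\eta\|^2,\tag{12}$$

under the constraints of Eq. (6). The rate thus measures how far the ket noise must differ from the bra noise. In particular, $\mu\ge0$.

Let $\delta$ be a time step. Take the optimal noise of section III A and a singular value decomposition $R=\sum_j\sigma_j|\phi_j\rangle\langle\chi_j|$, whose vectors are Gaussian by (i). One step of the process is based on the finite sum

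$$\mathcal T_\delta(X)=(1+\delta z)\,\mathrm E\,\big|e^{\sqrt\delta\,\xi+\delta\beta}\big\rangle\big\langle e^{\sqrt\delta\,\eta+\delta\beta'}\big|+\delta\sum_j\sigma_j|\phi_j\rangle\langle\chi_j| .\tag{13}$$

Every term is a multiple of a dyad. We select one with probability proportional to the modulus of its coefficient. We then multiply $w$ by the phase of that coefficient and by the sum of all the moduli.

Below, $O(\delta^2)$ denotes a number, or an operator measured in $\Lambda$, bounded by $C\delta^2$ for $\delta\le1/C$. The constant $C$ is independent of $X$. It is polynomial in $M$ and in the sum of the moduli of the coefficients in Eq. (3). Our Taylor remainders have this property because $\nu$ is polynomially bounded, and because Majorana monomials and elementary pair creation operators preserve Gaussian vectors without increasing their length.

Expand Eq. (13) in $\sqrt\delta$. The odd orders average to zero, and Eqs. (4) and (6) give

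$$\mathcal T_\delta(X)=X+\delta\mathcal LX+O(\delta^2)=e^{\delta\mathcal L}X+O(\delta^2).$$

By Eq. (1), $\|e^b\|=1+\|b\|^2/2+O(\|b\|^4)$. Hence the sum of the moduli is

$$|1+\delta z|\,(1+\delta\nu)+\delta\|R\|_1+O(\delta^2)=1+\delta r(X)+O(\delta^2).\tag{14}$$

It follows that every trajectory started from a dyad obeys $|w|\le e^{\mu t+O(t\delta)}$. Since $e^{t\mathcal L}$ contracts the trace norm, the accumulated bias in that norm is $O(t\delta)\,e^{\mu t+O(t\delta)}$. A step requires Wick's theorem, the program (6), and phase-sensitive updates of Gaussian states [17,20]. All of these take polynomial time.

### B. Optimality

Let $J:F_1(\phi)\to F_1(\chi)$ be a contraction with $\operatorname{tr}JR=\|R\|_1$. Extend $J$ and $Y$ by zero to the whole Fock space, and set

$$W=|\chi+h'\rangle\langle\phi+h|+Y+J .\tag{15}$$

On dyads whose parity is opposite to that of $\phi$, only $J$ contributes, and its matrix elements are at most one. For the other parity, Eqs. (9) and (10) give

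$$|\langle e^{b'}|W|e^b\rangle|=|(1+p)(1+q)+y|\le\|e^b\|\,\|e^{b'}\| .$$

By the density statement in (ii), $W$ is a witness.

Moreover, $\operatorname{tr}WX=1$, and the drift terms in Eq. (4) do not contribute to $\operatorname{tr}W\mathcal LX$. Equation (7) then gives $\operatorname{Re}\operatorname{tr}W\mathcal LX=r(X)$, so that $\Lambda(X+\delta\mathcal LX)\ge1+\delta r(X)$. Together with Eq. (14), this proves our main result: **for every generator (3) and every dyad,**

$$\boxed{\ \Lambda(e^{\delta\mathcal L}X)=1+\delta\,r(X)+O(\delta^2).\ }\tag{16}$$

Iterating and letting $\delta\to0$, we find for all even $\rho$ and all $t\ge0$

$$\Lambda(e^{t\mathcal L}\rho)\le e^{\mu t}\Lambda(\rho).\tag{17}$$

By Eq. (16), no smaller constant can replace $\mu$.

Now consider any other unraveling in which the conditional mean of $wX$ evolves according to Eq. (3). Starting from $X$, it must multiply the mean of $|w|$ by at least $1+\delta r(X)-O(\delta^2)$. The process (13) is therefore optimal at every point of phase space. Neither a change of stochastic gauge nor the use of long jumps can lower the rate.

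### C. Criterion for positive probability

We now allow arbitrarily many spectator modes, on which the operators in Eq. (3) do not act, and include them in the supremum defining $\mu$. One state turns out to be decisive. Introduce spectator Majorana operators $\tilde c_a$, and let $\Omega$ be the vacuum of the $2M$ modes $(c_a+i\tilde c_a)/2$. Put $r_0=r(|\Omega\rangle\langle\Omega|)$.

The map $A\mapsto A\Omega$ is an isometry from system operators of degree $n$, with the normalized Hilbert-Schmidt norm $\|\cdot\|_2$, onto $F_n(\Omega)$. Equation (12) therefore becomes $r_0=\min\frac12\mathrm E\|A-A'\|_2^2$, where $A,A'$ are random operators of degree two satisfying

$$\tfrac12\mathrm E[A^2]_4=\tfrac12\mathrm E[A'^2]_4=[K]_4,\qquad\mathrm E\,A\otimes A'^\dagger=\sum_jL_j\otimes L_j^\dagger .\tag{18}$$

The problem is symmetric under exchange of $A$ and $A'$, so we may take a symmetric optimal pair.

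For any Gaussian $\phi$ we have $([A^2]_4\phi)_4=(A\phi)_2\wedge(A\phi)_2$. Hence $\xi=(A\phi)_2$ and $\eta=(A'\chi)_2$ are admissible in Eq. (6) at every dyad. Equation (18) and the symmetry give

$$\mathrm E\|(A\phi)_2\|^2-\sum_j\|(L_j\phi)_2\|^2=\tfrac12\mathrm E\|((A-A')\phi)_2\|^2\le2\,\mathrm E\|A-A'\|_2^2=4r_0 .$$

The inequality holds because the pair creation operators $f_i^\dagger f_j^\dagger$ of $\phi$ have squared norm $1/4$ and are orthogonal to each other and to the remaining quadratic operators. The same bound holds for $A'$ and $\chi$. Also, $\|R\|_1\le\frac12\sum_m(\|\ell_m\phi\|^2+\|\ell_m\chi\|^2)$. Inserting these bounds and Eq. (5) into Eq. (11), we obtain

$$r_0\le\mu\le4r_0 .\tag{19}$$

A single semidefinite program thus fixes the worst-case rate within a factor of four.

Suppose that $r_0=0$, so that $A=A'$. By Eq. (18), $A$ lies in the span of the $L_j$. Taking the coefficient vector of least norm, we have $A=\sum_j\zeta_jL_j$ with $\mathrm E\,\zeta\zeta^\dagger\le1$. By the Cauchy-Schwarz inequality, the symmetric matrix $s=\mathrm E\,\zeta\zeta^T$ has operator norm at most one.

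Conversely, Takagi's factorization shows that every such $s$ is realized by a random vector with $\mathrm E\,\zeta\zeta^\dagger=1$. Hence $r_0=0$ is equivalent to the existence of $s=s^T$ with

$$\boxed{\ [K]_4=\tfrac12\sum_{j,l}s_{jl}[L_jL_l]_4,\qquad\|s\|\le1 .\ }\tag{20}$$

If Eq. (20) holds, Eqs. (17) and (19) keep $\Lambda$ equal to one. If it fails, Eq. (16) gives $\Lambda>1$ at small times for the initial state $\Omega$. We conclude that **the evolution preserves mixtures of Gaussian states, in the presence of arbitrary spectators, if and only if Eq. (20) has a solution.**

The matrix $s$ is the parameter by which Wiseman and Diósi classified diffusive unravelings [21]. Equation (20) says that one of those unravelings cancels the interaction. Our lower bound shows that no other mechanism can work when they all fail. The quadratic Hamiltonian and the linear jump operators do not enter the criterion.

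As an example, take the interaction $\sum_{i<j}V_{ij}n_in_j$, with $V$ real, symmetric and zero on the diagonal, and dephasing operators $\sqrt\gamma\,n_j$. With $Z_j=1-2n_j$, we have $L_j=-\sqrt\gamma Z_j/2$ and $[K]_4=-\frac i4\sum_{i<j}V_{ij}Z_iZ_j$. Equation (20) fixes $s_{ij}=-iV_{ij}/\gamma$ for $i\ne j$ and leaves the diagonal free. Taking the real part of $i\gamma s$ does not increase its norm, so the exact threshold is

$$\gamma_c=\min_{D\ \text{real diagonal}}\|V+D\| .\tag{21}$$

In this normalization, the sufficient condition of Ref. [15] reads $\gamma\ge\max_i\sum_j|V_{ij}|$.

For the $n$-component Hubbard interaction, $n\ge2$, the on-site matrix $V$ has eigenvalues $(n-1)U$ and $-U$. By symmetry and convexity the optimal $D$ is scalar, which gives $\gamma_c=n|U|/2$. The earlier bound $(n-1)|U|$ is therefore sharp for $n=2$ and too large for every $n>2$.

## V. LATTICE SYSTEMS

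Equation (16) concerns short times at fixed system size. We now obtain lower bounds on a time interval that does not shrink as the system grows. They concern $\rho(t)$ itself, and so apply however a representation is generated.

### A. Products of witnesses

Place $n$ blocks of boundedly many modes on a graph of bounded degree. Let $\mathcal L$ consist of generators $\mathcal L_x$ of the form (3) within the blocks, and of quadratic Hamiltonians on the edges. All coefficients are bounded, and each edge monomial has one Majorana operator in each of its two blocks. The initial state is a product of pure Gaussian states $\phi_x$.

Let $W_x$ be even operators on the blocks, with $0\le W_x\le2$ and $\langle\phi_x|W_x|\phi_x\rangle=1$. We call $W_x$ *extendible* if it has the following property. Whenever an even operator $W'\ge0$ on other modes satisfies $\langle\chi|W'|\chi\rangle\le\|\chi\|^2$ for all Gaussian vectors $\chi$ of the whole system, so does $W_xW'$. If all $W_x$ are extendible, induction and the Cauchy-Schwarz inequality show that their product is a witness. Then

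$$\Lambda(\rho(t))\ge\Xi(t),\qquad\Xi(t)=\operatorname{tr}\Big[\rho(t)\prod_xW_x\Big].$$

We estimate $\Xi$ by a cluster expansion, as is done for short-time dynamics in Ref. [22]. Let $\kappa$ bound the norm of each block or edge term of $\mathcal L^\dagger$, as a map on operators. Expand $e^{t\mathcal L^\dagger}\prod_xW_x$ in powers of $t$, and collect the words in which a given set $E$ of terms appears.

Each term preserves even operators and passes through even operators supported elsewhere. The contribution $\omega(E)$ to $\Xi$ therefore factorizes over the connected components of $E$, and untouched blocks contribute one. The set $E$ touches at most $2|E|$ blocks, and each of its terms appears at least once. Hence, for complex $t$,

$$|\omega(E)|\le\big[4(e^{\kappa|t|}-1)\big]^{|E|}.$$

If each term overlaps at most $\Delta$ others, there are at most $(e\Delta)^m$ connected sets of size $m$ containing a given term. Consequently there is $t_0>0$, independent of $n$, such that for $|t|\le2t_0$ and every connected $E$,

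$$\sum_{\substack{E'\ \text{connected}\\E'\ \text{overlaps}\ E}}|\omega(E')|\,e^{|E'|}\le|E| .$$

Under this condition, the Kotecký-Preiss theorem [23] states that $\Xi\ne0$ and that $\ln\Xi$ is given by an absolutely convergent cluster series. In this series, the clusters overlapping $E$ contribute at most $|E|$ in modulus. Applying this to single terms gives $|\ln\Xi|=O(n)$ throughout the disc. Cauchy's estimate then gives $|\ln\Xi(t)-t\,\Xi'(0)|\le Cnt^2$ for $|t|\le t_0$.

Edge terms do not contribute to $\Xi'(0)$, because they are odd on each of their blocks. We arrive at

$$\ln\Lambda(\rho(t))\ge t\sum_x\operatorname{tr}\big[W_x\mathcal L_x(|\phi_x\rangle\langle\phi_x|)\big]-Cnt^2,\qquad0\le t\le t_0,\tag{22}$$

where $C$ and $t_0$ are independent of $n$.

### B. General on-site interactions

Let all $N$ sites carry the same generator, with arbitrary bounded quadratic couplings along the edges. If the on-site generator satisfies Eq. (20), so does the whole lattice, with a block-diagonal $s$. Then $\Lambda(\rho(t))=1$ at all times for every Gaussian initial state.

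Otherwise the site has $r_0>0$. Let a block be a site together with its spectators, prepared in $\Omega$. Let $W_0$ be the Hermitian part of the witness (15) at $|\Omega\rangle\langle\Omega|$.

Consider the measurement that picks a random perfect matching of the Majorana operators of the block and measures $ic_ac_b$ on each pair. Its elements $\Pi_i$ are positive multiples of projectors that preserve Gaussian vectors. They span the even operators, since every even monomial is measured by some matching. We can therefore write $W_0-1=\sum_ia_i\Pi_i$ with real $a_i$. Put $\epsilon=1/\max_i|a_i|$ and

$$W_x=1+\epsilon(W_0-1)=\sum_i(1+\epsilon a_i)\Pi_i .$$

The coefficients lie in $[0,2]$. For a normalized Gaussian $\chi$, the assumption on $W'$ gives $\langle\Pi_iW'\rangle_\chi\le\langle\Pi_i\rangle_\chi$. Hence $\langle W_xW'\rangle_\chi\le\langle W_x\rangle_\chi\le1$, where the last step uses (iii).

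Thus $W_x$ is extendible. Each block contributes $\epsilon r_0$ to the sum in Eq. (22), and so

$$\ln\Lambda(\rho(t))\ge N(\epsilon r_0t-Ct^2),\qquad0\le t\le t_0 .\tag{23}$$

**Either the representation can be kept positive at all times, or there is a Gaussian initial state for which every representation has weights exponential in $N$ at a fixed time.**

### C. Hubbard model

For the two-component Hubbard model we can find the exact leading exponent, and no spectators are needed. Take the interaction $U\sum_xn_{x\uparrow}n_{x\downarrow}$ and dephasing operators $\sqrt\gamma\,n_{x\sigma}$, with arbitrary bounded hopping and on-site loss and gain. Let the lattice have bounded degree and a perfect matching into dimers.

We first bound the rate from above. By Eqs. (20) and (21), an interaction of strength $\min(|U|,\gamma)$, together with all the other terms, has $\mu=0$. Up to quadratic terms, the remaining interaction is $\pm\frac14(|U|-\gamma)_+\sum_xZ_{x\uparrow}Z_{x\downarrow}$. Its commutator with a dyad is a sum of $2N$ dyads, each with a coefficient of modulus $(|U|-\gamma)_+/4$. Since $r$ is subadditive in $\mathcal L$,

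$$\mu\le\tfrac12N(|U|-\gamma)_+ .\tag{24}$$

For the lower bound, the blocks are the dimers $(x,y)$, each prepared in

$$\phi=\tfrac12(a_{x\uparrow}^\dagger+a_{y\uparrow}^\dagger)(a_{x\downarrow}^\dagger+a_{y\downarrow}^\dagger)|0\rangle .$$

Each $Z$ moves one electron into an antibonding orbital, so $Z\phi\in F_2(\phi)$. Furthermore, $Z_{x\uparrow}Z_{x\downarrow}\phi=Z_{y\uparrow}Z_{y\downarrow}\phi$ is a unit vector $\phi_4$ that spans $F_4(\phi)$. We choose

$$W_x=|g\rangle\langle g|+\Pi_{\rm odd},\qquad g=\phi-i\operatorname{sgn}(U)\,\phi_4,\tag{25}$$

where $\Pi_{\rm odd}$ projects onto odd quasiparticle number. The first term is the four-mode witness whose multiplicativity was proved by Reardon-Smith [10]. We need the second term to handle loss and gain, so we give a separate proof of extendibility.

Let $\chi$ be a normalized Gaussian state of the whole system, and let $p_m$ be the probability of finding $m$ quasiparticles in the block. For each quasiparticle occupation pattern $\varsigma$, the block operator $|\phi\rangle\langle\varsigma|$ is a product of linear operators. It therefore preserves Gaussian vectors and commutes with $W'$. The triangle inequality gives

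$$\langle W_xW'\rangle_\chi=\big\|W'^{1/2}|\phi\rangle\langle g|\chi\big\|^2+\sum_{\varsigma\ \rm odd}\big\|W'^{1/2}|\phi\rangle\langle\varsigma|\chi\big\|^2\le(\sqrt{p_0}+\sqrt{p_4})^2+p_1+p_3 .$$

It remains to show that $2\sqrt{p_0p_4}\le p_2$.

Let $P(u)=\sum_mp_mu^m$, and let $\hat n$ count the quasiparticles in the block. For $u>0$, the operator $u^{\hat n}/(1+u)^4$ is a Gaussian state with covariance $\frac{1-u}{1+u}\Gamma_0$, where $\Gamma_0$ is the covariance of $\phi$. If $\Gamma$ is the covariance of $\chi$ on the block, (iii) gives the polynomial identity

$$P(u)^2=\det\tfrac12\big[(1+u)-(1-u)\Gamma\Gamma_0\big].\tag{26}$$

For $\operatorname{Re}u>0$ we have $|1-u|<|1+u|$, while $\|\Gamma\Gamma_0\|\le1$. Thus $P$ has no roots in the open right half-plane.

The desired inequality is trivial if $p_4=0$. Otherwise $P$ is a product of two quadratics with nonnegative coefficients $a_i$ and $b_i$. Then $p_2\ge a_0b_2+a_2b_0\ge2\sqrt{p_0p_4}$, and $W_x$ is extendible.

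Finally, we evaluate the contribution of one dimer to Eq. (22).

- The Hamiltonian gives $2\operatorname{Re}(-i\langle g|H|\phi\rangle)=|U|$, since $\langle\phi_4|H|\phi\rangle=U/2$.
- Each of the four dephasing terms $\frac\gamma4(Z\rho Z-\rho)$ gives $-\gamma/4$.
- Each loss or gain operator gives $\|\ell\phi\|^2-\operatorname{Re}\langle g|\ell^\dagger\ell|\phi\rangle=0$.

There are $N/2$ dimers. Combining Eqs. (17), (22) and (24), we find for $\gamma<|U|$ and $0\le t\le t_0$

$$\boxed{\ \tfrac12N(|U|-\gamma)\,t-CNt^2\ \le\ \ln\Lambda(\rho(t))\ \le\ \tfrac12N(|U|-\gamma)\,t .\ }\tag{27}$$

The upper bound holds at all times and for every Gaussian initial state. The lower bound shows that Eq. (24) is an equality. Hopping, loss and gain affect the lower bound only through $C$ and $t_0$.

## VI. CONCLUSIONS

The $c$-number process of Ref. [4] is one member of a large class of Gaussian representations. We have found the least local growth rate of the weights in this class, for open systems and without number conservation. It is computed by a semidefinite program. It is attained by a diffusion, supplemented by jumps only for the linear Lindblad operators.

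For this class, the question raised in Ref. [4] has a definite answer. The spread of trajectories can be removed for all Gaussian initial states exactly when dissipation cancels the interaction in the sense of Eq. (20). For on-site interactions that violate this condition, weights exponential in the volume are unavoidable.

The lower bounds concern exact Gaussian representations of the whole density operator. They do not assert computational hardness, and local observables may be accessible at short times by other means [22,24]. The extensive bounds are proved only up to a size-independent time $t_0$. Some restriction on time is necessary, since $\Lambda$ is bounded at fixed $N$. It remains open whether the factor $\epsilon$ in Eq. (23) can be replaced by one for every on-site generator.
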